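\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\Xr}{\mathcal{X}}

\begin{document}

\title[Convexity of $p$-Cross-Section Bodies]
{Convexity of $p$-Cross-Section Bodies in Dimension Three
via Weighted Covariograms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52A15, 52A20; Secondary 52A40, 94A17}
\keywords{Cross-section bodies, X-ray transform, covariogram,
Ball's bodies, R\'enyi entropy}

\begin{abstract}
The $p$-cross-section body $C_pK$ of a convex body $K\subset\R^n$ records
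the $p$th means of the volumes of the parallel hyperplane sections of $K$.
R.~Gardner and A.~Giannopoulos, who introduced these bodies in 1999, showed
that $C_1K$ is always convex and that convexity fails in general for $p>1$.
In dimension three, M.~Meyer proved that $C_\infty K$ is convex. We settle
all exponents between these two: for every convex body $K\subset\R^3$,
symmetric or not, and every $1\le p\le\infty$, the body $C_pK$ is convex.

This is derived from a result valid in every dimension. If $f$ is a
probability density which is concave on its support and $p\ge1$, then
\[
w\mapsto\left(\int_{\R^d}f(x)
\left(\int_\R f(x+tw)\dd t\right)^p\dd x\right)^{-\frac1p}
\]
is a norm. The proof identifies its unit ball as the Ball body of a
log-concave weighted covariogram, and gives a short proof of Meyer's
theorem. We also find the exact range of $p>0$ for densities which are
integer powers of affine functions, and obtain reverse entropy power
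inequalities that require neither symmetry nor independence.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F_d$ be the class of bounded, log-concave probability densities $f$
on $\R^d$ for which
\[
\Omega_f=\{x\in\R^d:f(x)>0\}
\]
is a bounded, open, convex set. We call $f\in\F_d$ \emph{concave} if its
restriction to $\Omega_f$ is concave. The X-ray transform of $f$ is
\[
\Xr f(x,w)=\int_\R f(x+tw)\dd t,\qquad x\in\R^d,\quad w\neq o.
\]
For $0<p<\infty$, we consider its $p$th mean over a base point distributed
according to $f$. That is, we put $\|o\|_{f,p}=0$ and
\begin{equation}\label{eq:def}
\|w\|_{f,p}=\left(\int_{\R^d}f(x)\,\Xr f(x,w)^p\dd x\right)^{-\frac1p},
\qquad w\neq o.
\end{equation}
This function is even and $1$-homogeneous. We refer to its unit ball as the
$p$th \emph{X-ray mean body} of $f$.

There are two classical cases in which this body is convex without any
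symmetry assumption. If $f$ is constant on $\Omega_f$, it is a dilate of a
radial mean body, whose convexity was proved by R.~Gardner and G.~Zhang
\cite{GZ}. If $p=1$, it is convex for every $f\in\F_d$, because
$\|w\|_{f,1}^{-1}$ is a line integral of the autocorrelation of $f$; compare
\cite{GG,Li}. For general $f\in\F_d$ and $p>1$, convexity fails. Our first
result is that concavity of the density restores it.

\begin{thm}\label{t:concave}
Let $f\in\F_d$ be concave. Then $\|\cdot\|_{f,p}$ is a norm on $\R^d$ for
every $1\le p<\infty$.
\end{thm}

To prove this, we write a power of the mass of a line as an integral over
pairs of points on the line, with a weight that depends on the mass lying
between the two points. For $x,y\in\Omega_f$, let
\begin{equation}\label{eq:Psi}
\bar f(x,y)=\int_0^1f((1-t)x+ty)\dd t,\qquad
\Psi_{f,p}(x,y)=f(x)f(y)\bar f(x,y)^{p-1},
\end{equation}
and let $\Psi_{f,p}=0$ outside $\Omega_f\times\Omega_f$. The $p$th
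\emph{weighted covariogram} of $f$ is
\[
G_{f,p}(z)=\int_{\R^d}\Psi_{f,p}(x,x+z)\dd x,\qquad z\in\R^d.
\]

\begin{thm}\label{t:formula}
Let $f\in\F_d$ and $0<p<\infty$. Then, for every $w\neq o$,
\begin{equation}\label{eq:formula}
\|w\|_{f,p}^{-p}=p(p+1)\int_0^\infty r^{p-1}G_{f,p}(rw)\dd r.
\end{equation}
\end{thm}

The factor $\bar f^{\,p-1}$ is constant in the two classical cases. There,
\eqref{eq:formula} becomes the covariogram representation of radial mean
bodies from \cite{GZ} and the autocorrelation identity used in \cite{Li},
respectively. Like those authors, we pass from such a formula to convexity
by means of the theorems of Pr\'ekopa and Ball. What is new is the weight
$\bar f^{\,p-1}$, together with the observation that $\bar f$ is jointly
concave in its two arguments whenever $f$ is concave.

Our main application concerns sections of convex bodies (compact convex sets
with interior points). Busemann's theorem \cite{Bu} says that the volumes of
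the central hyperplane sections of an origin-symmetric convex body form the
radial function of a convex body. For an arbitrary convex body
$K\subset\R^n$, a natural replacement for the central section is the largest
section with a given normal. This leads to H.~Martini's \emph{cross-section
body} $CK$; see \cite[Chapter 8]{Ga}. M.~Meyer \cite{Me} proved that $CK$ is
convex when $n=3$, while U.~Brehm \cite{Br} showed that this fails for
simplices when $n\ge4$.

R.~Gardner and A.~Giannopoulos \cite{GG} replaced the maximum by a $p$th
mean, $p>-1$, and so obtained the $p$-cross-section bodies $C_pK$, with
$C_\infty K=CK$ (see Definition~\ref{d:cross}). They proved that $C_1K$ is
convex in every dimension, and that $C_pK$ is in general not convex when
$p>1$. In the plane, $C_pK$ is a rotated and dilated radial mean body, so it
is convex for $p\ge0$ by \cite{GZ}. In dimension three, the results of
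\cite{GG,Me} give convexity at the two exponents $p=1$ and $p=\infty$, and
they leave open what happens in between.

\begin{ques}\label{q:main}
Let $K\subset\R^3$ be a convex body. Is $C_pK$ convex for $1<p<\infty$?
\end{ques}

We show that the answer is yes. Meyer's theorem is not used in the proof; it
comes out as the limiting case.

\begin{thm}\label{t:main}
Let $K\subset\R^3$ be a convex body and let $1\le p\le\infty$. Then $C_pK$
is an origin-symmetric convex body.
\end{thm}

Up to a constant factor, the Minkowski functional of $C_pK$ is the
exponential of the R\'enyi entropy of order $p+1$ of the one-dimensional
marginals of $K$. Convexity of $C_pK$ is therefore a reverse entropy power
inequality. For \emph{symmetric} distributions, inequalities of this type
were conjectured by K.~Ball, P.~Nayar and T.~Tkocz \cite{BNT} and by
M.~Madiman, J.~Melbourne and P.~Xu \cite{MMX}; the connection is explained
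by J.~Li \cite{Li}. No symmetry is assumed anywhere in the present paper,
and this is the reason why the dimension matters.

The dimension enters through the planar marginals of $K\subset\R^n$, which
are $(n-2)$th powers of concave functions. For powers of affine functions,
our method detects the exact exponent at which convexity is lost.

\begin{thm}\label{t:affine}
Let $N\ge2$ be an integer and let $0<p<\infty$. The following are
equivalent:
\begin{enumerate}
\item[(i)] for every $d$ and every $f\in\F_d$ such that $f^{1/N}$ is affine
on $\Omega_f$, the function $\|\cdot\|_{f,p}$ is a norm;
\item[(ii)] $p\le\dfrac{N+5}{N-1}$.
\end{enumerate}
\end{thm}

Two neighboring problems are not settled here. We do not decide whether
Theorem~\ref{t:main} extends to $-1<p<1$. Nor do we determine the range of
$p$ for general convex bodies in dimensions $n\ge4$, although
Theorem~\ref{t:affine} suggests its upper endpoint; see
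Question~\ref{q:higher}.

Section~\ref{s:prelim} collects the facts about log-concave functions and
X-ray means that we need. Theorem~\ref{t:formula} is proved in
Section~\ref{s:formula}, and Theorems~\ref{t:concave} and \ref{t:affine} in
Section~\ref{s:convexity}. Section~\ref{s:cross} contains the proof of
Theorem~\ref{t:main}, followed by further consequences.

\section{Preliminaries on X-ray mean bodies}\label{s:prelim}

We write $\vol_k$ for $k$-dimensional volume and $u^\perp$ for the
hyperplane through the origin orthogonal to $u\neq o$. Our arguments rest on
two well-known theorems.

\begin{prop}[Pr\'ekopa \cite{Pr}]\label{p:prekopa}
If $F:\R^d\times\R^k\to[0,\infty)$ is bounded, log-concave and has bounded
support, then $z\mapsto\int_{\R^d}F(x,z)\dd x$ is log-concave on $\R^k$.
\end{prop}

\begin{prop}[Ball {\cite[Theorem 5]{Ba}}; see also
{\cite[Section 4]{GZ}}]\label{p:ball}
Let $G:\R^d\to[0,\infty)$ be an even log-concave function with
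$0<\int G<\infty$, and let $p>0$. Then
\[
w\mapsto\left(\int_0^\infty r^{p-1}G(rw)\dd r\right)^{-\frac1p},
\]
extended by $0$ at the origin, is a norm on $\R^d$.
\end{prop}

Let $f\in\F_d$. Being log-concave, $f$ is continuous on $\Omega_f$. For
$x\in\Omega_f$, $w\neq o$ and $a\neq0$, we have
\[
0<\Xr f(x,w)\le\frac{\|f\|_\infty\operatorname{diam}\Omega_f}{|w|},
\qquad
\Xr f(x,aw)=\frac{\Xr f(x,w)}{|a|}.
\]
Hence $0<\|w\|_{f,p}<\infty$ and $\|aw\|_{f,p}=|a|\,\|w\|_{f,p}$, so only
the triangle inequality is in question. The next lemma verifies all the
hypotheses of Proposition~\ref{p:ball} for $G_{f,p}$, apart from
log-concavity.

\begin{lem}\label{l:basic}
Let $f\in\F_d$ and $p>0$. Then $\Psi_{f,p}$ and $G_{f,p}$ are bounded and
have bounded support. Moreover, $G_{f,p}$ is even and has positive integral.
\end{lem}

\begin{proof}
Let $x,y\in\Omega_f$. By log-concavity,
\[
\min\{f(x),f(y)\}\le\bar f(x,y)\le\|f\|_\infty .
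\]
Thus $f(x)f(y)\le\|f\|_\infty\bar f(x,y)$, which gives
$\Psi_{f,p}\le\|f\|_\infty^{p+1}$. It follows that $G_{f,p}$ is bounded, and
it vanishes outside $\Omega_f-\Omega_f$. Since $\Psi_{f,p}$ is symmetric in
its two arguments, a translation of the variable of integration shows that
\[
G_{f,p}(-z)=\int_{\R^d}\Psi_{f,p}(x+z,x)\dd x=G_{f,p}(z).
\]
Finally, $\int G_{f,p}=\iint\Psi_{f,p}>0$.
\end{proof}

In the plane, X-rays are marginal densities. Let $Z$ have density
$f\in\F_2$, let $J$ be the rotation through $\pi/2$, and let $g_v$ denote
the density of $\langle Z,v\rangle$ for $v\neq o$. Then
$g_v(\langle x,v\rangle)=\Xr f(x,Jv)$. Indeed, this is Fubini's theorem when
$|v|=1$, and both sides are homogeneous of degree $-1$ in $v$. Therefore,
\begin{equation}\label{eq:marginal}
\|Jv\|_{f,p}^{-p}=\E\,g_v(\langle Z,v\rangle)^p
=\int_\R g_v(s)^{p+1}\dd s.
\end{equation}

\section{A two-point formula for X-ray means}\label{s:formula}

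Here we prove Theorem~\ref{t:formula}. Fix $w\neq o$, and denote the mass of
the ray issuing from $x$ by
\[
F(x)=\int_0^\infty f(x+tw)\dd t .
\]
We will show that both sides of \eqref{eq:formula} are equal to
$(p+1)\int fF^p$.

We begin with the right-hand side. Fix $x\in\Omega_f$ and let $\rho>0$ be
such that $x+\rho w\in\partial\Omega_f$. For $0<r<\rho$, put
\[
M(r)=\int_0^rf(x+tw)\dd t=r\,\bar f(x,x+rw).
\]
This function is positive and continuously differentiable on $(0,\rho)$,
with limits $0$ and $F(x)$ at the two endpoints. By the chain rule and
\eqref{eq:Psi},
\begin{align*}
f(x)\frac{\mathrm d}{\mathrm dr}M(r)^p
&=p\,r^{p-1}f(x)f(x+rw)\bar f(x,x+rw)^{p-1}\\
&=p\,r^{p-1}\Psi_{f,p}(x,x+rw).
\end{align*}
The last expression vanishes for $r\ge\rho$. Integrating in $r$ and then in
$x$, we obtain from Tonelli's theorem that
\begin{equation}\label{eq:ray}
p\int_0^\infty r^{p-1}G_{f,p}(rw)\dd r=\int_{\R^d}f(x)F(x)^p\dd x.
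\end{equation}

We turn to the left-hand side. Let $y\in w^\perp$. The function
$t\mapsto F(y+tw)$ is Lipschitz, it decreases from $\Xr f(y,w)$ to $0$, and
its derivative is $-f(y+tw)$ almost everywhere. Since $\Xr f(\cdot,w)$ is
constant on the line $y+\R w$,
\begin{align*}
(p+1)\int_\R f(y+tw)F(y+tw)^p\dd t
&=\Xr f(y,w)^{p+1}\\
&=\int_\R f(y+tw)\,\Xr f(y+tw,w)^p\dd t.
\end{align*}
We multiply by $|w|$ and integrate over $y\in w^\perp$ to get
\begin{equation}\label{eq:line}
(p+1)\int_{\R^d}f(x)F(x)^p\dd x=\|w\|_{f,p}^{-p}.
\end{equation}
Together, \eqref{eq:ray} and \eqref{eq:line} give \eqref{eq:formula}.
\hfill\qedsymbol

\section{Convexity of X-ray mean bodies}\label{s:convexity}

Theorem~\ref{t:formula} reduces the triangle inequality to a pointwise
property of segments.

\begin{prop}\label{p:criterion}
Let $f\in\F_d$ and $p>0$. If $\log\Psi_{f,p}$ is concave on
$\Omega_f\times\Omega_f$, then $\|\cdot\|_{f,p}$ is a norm on $\R^d$.
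\end{prop}

\begin{proof}
The set $\Omega_f\times\Omega_f$ is convex and $\Psi_{f,p}$ vanishes outside
it, so $\Psi_{f,p}$ is log-concave on $\R^d\times\R^d$. The same is then
true of $(x,z)\mapsto\Psi_{f,p}(x,x+z)$. By Lemma~\ref{l:basic} and
Proposition~\ref{p:prekopa}, $G_{f,p}$ is an even log-concave function with
finite, positive integral. The claim now follows from \eqref{eq:formula} and
Proposition~\ref{p:ball}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:concave}]
For each fixed $t\in[0,1]$, the function
\[
(x,y)\mapsto f((1-t)x+ty)
\]
is concave on $\Omega_f\times\Omega_f$, as the composition of a concave
function with a linear map. Integrating in $t$, we see that $\bar f$ is
concave and positive there. Since $p\ge1$, each of the three terms in
\[
\log\Psi_{f,p}(x,y)=\log f(x)+\log f(y)+(p-1)\log\bar f(x,y)
\]
is concave, and Proposition~\ref{p:criterion} applies.
\end{proof}

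An average of log-concave functions need not be log-concave, so this
argument does not extend to all of $\F_d$. In the setting of
Theorem~\ref{t:affine}, the two endpoint factors in \eqref{eq:Psi} have to
compensate for the convexity of $\bar f$. The next lemma measures how far
they can do so.

\begin{lem}\label{l:ode}
Let $N\ge2$ be an integer, let $c=N(N+2)$, and set
\[
\Lambda(\tau)=\log\sum_{j=0}^Ne^{(2j-N)\tau}
=\log\frac{\sinh((N+1)\tau)}{\sinh\tau}.
\]
If $-1/N\le\kappa\le3/c$, then $\kappa\Lambda''+\kappa^2(\Lambda')^2\le1$ on
$\R$.
\end{lem}

\begin{proof}
The left-hand side is convex in $\kappa$, so it is enough to consider the
two endpoints. The function $\Lambda$ is smooth, even and convex, and
$|\Lambda'|\le N$. This settles the case $\kappa=-1/N$.

For $\kappa=3/c$, put $\nu=3\Lambda'/c$ and $D=1-\nu^2-\nu'$. We must show
that $D\ge0$. As $D$ is even, we work with $\tau>0$, where
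$0\le\nu\le3/(N+2)<1$. Write $C=\coth\tau$ and $\gamma=c/3-1>0$. The
function $e^{\Lambda}\sinh\tau$ satisfies $y''=(N+1)^2y$, which amounts to
$\Lambda''+(\Lambda')^2+2C\Lambda'=c$. In terms of $\nu$, this reads
\begin{equation}\label{eq:riccati}
\nu'=3-(\gamma+1)\nu^2-2C\nu,
\qquad\text{that is,}\qquad D=\gamma\nu^2+2C\nu-2.
\end{equation}
Letting $\tau\to0^+$ in the first equation gives $\nu'(0)=3-2\nu'(0)$. Hence
$\nu'(0)=1$ and $D(0)=0$. We differentiate the second equation, using
$C'=1-C^2$ and $\nu'=1-\nu^2-D$, and find
\[
D'+2(\gamma\nu+C)D=2\gamma\nu(1-\nu^2)+2(C+\nu)(1-C\nu).
\]
By \eqref{eq:riccati}, $2(1-C\nu)=\gamma\nu^2-D$. Consequently,
\[
D'+\bigl((2\gamma+1)\nu+3C\bigr)D=\gamma\nu\,(2-\nu^2+C\nu)\ge0.
\]
The coefficient of $D$ is positive, so $D'>0$ at every $\tau>0$ at which
$D<0$. Since $D(0)=0$, it follows that $D\ge0$ on $[0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:affine}]
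We treat the two implications separately.

\medskip
\noindent{\bf Step 1: Exponents up to the threshold.}
Assume (ii), and let $f=\ell^N$ on $\Omega_f$, where $\ell$ is affine and
positive on $\Omega_f$. For $x,y\in\Omega_f$, put $a=\ell(x)$ and
$b=\ell(y)$. Then
\[
\bar f(x,y)=\int_0^1((1-t)a+tb)^N\dd t=\frac1{N+1}\sum_{j=0}^Na^jb^{N-j}.
\]
With $\tau=\frac12\log(a/b)$, the last sum equals
$(ab)^{N/2}e^{\Lambda(\tau)}$. Therefore,
\[
\Psi_{f,p}(x,y)=(N+1)^{1-p}H(a,b)^{N(p+1)},
\]
where
\[
H(a,b)=\sqrt{ab}\,e^{\kappa\Lambda(\tau)},\qquad
\kappa=\frac{p-1}{N(p+1)}.
\]
The condition $0<p\le\frac{N+5}{N-1}$ is equivalent to
$-\frac1N<\kappa\le\frac3{N(N+2)}$. Differentiating twice and applying
Lemma~\ref{l:ode}, we obtain
\[
\frac{\partial^2H}{\partial a^2}
=\frac{H}{4a^2}
\left(\kappa\Lambda''(\tau)+\kappa^2\Lambda'(\tau)^2-1\right)\le0.
\]
Thus $H(\cdot,1)$ is concave, and so $H(a,b)=bH(a/b,1)$ is concave on
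$(0,\infty)^2$. Since $(a,b)$ is an affine function of $(x,y)$, the function
$\log\Psi_{f,p}$ is concave on $\Omega_f\times\Omega_f$.
Proposition~\ref{p:criterion} gives (i).

\medskip
\noindent{\bf Step 2: Exponents beyond the threshold.}
Let $p>\frac{N+5}{N-1}$ and $q=p+1$. Let $Z=(Z_1,Z_2)$ have the density $f$
proportional to
\begin{equation}\label{eq:example}
(1-x_1-x_2)^N\quad\text{on}\quad\{x_1>0,\ x_2>0,\ x_1+x_2<1\}.
\end{equation}
A change of variables shows that $S=Z_1+Z_2$ and $T=(Z_1-Z_2)/S$ are
independent, that $T$ is uniform on $[-1,1]$, and that $S$ has the density
\[
g(s)=c_N\,s(1-s)_+^N,\qquad s>0,
\]
with $c_N=(N+1)(N+2)$. For $|t|\le\frac12$, let $v_t=(1+t,1-t)$. Then
$\langle Z,v_t\rangle=S(1+tT)$ has the density
\[
g_t(s)=\E\left[\frac1{1+tT}\,g\left(\frac s{1+tT}\right)\right],
\qquad s>0,
\]
which vanishes for $s\ge\frac32$. The second derivative of
$a\mapsto a^{-1}g(s/a)$ at $a=1$ is $(s^2g)''$. Since $\E T=0$ and
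$\E T^2=\frac13$, Taylor's formula gives
\[
\lim_{t\to0}\frac{g_t(s)-g(s)}{t^2}=\frac16\,(s^2g)''(s),
\qquad s>0,\ s\neq1.
\]
These difference quotients are uniformly bounded, because $g'$ is Lipschitz
on $(0,\infty)$ when $N\ge2$. By dominated convergence,
\begin{equation}\label{eq:second}
\lim_{t\to0}\frac1{t^2}\int_0^\infty\bigl(g_t^q-g^q\bigr)\dd s
=\frac q6\,I,\qquad I=\int_0^1g^p\,(s^2g)''\dd s.
\end{equation}
We integrate by parts; the boundary terms vanish. With $B$ denoting Euler's
beta function,
\begin{align*}
I&=-p\int_0^1g^{p-1}g'\,(s^2g)'\dd s\\
&=-pc_N^q\int_0^1s^q(1-s)^{Nq-2}
\bigl(3(1-s)^2-4Ns(1-s)+N^2s^2\bigr)\dd s\\
&=-pc_N^qB(q+1,Nq+1)
\left(3-\frac{4(q+1)}q+\frac{N(q+1)(q+2)}{q(Nq-1)}\right)\\
&=pc_N^qB(q+1,Nq+1)\,\frac{(N-1)p-(N+5)}{q(Nq-1)}>0.
\end{align*}
It follows from \eqref{eq:marginal} and \eqref{eq:second} that
\begin{equation}\label{eq:violation}
\|Jv_{t}\|_{f,p}=\|Jv_{-t}\|_{f,p}<\|Jv_0\|_{f,p}
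\end{equation}
for all sufficiently small $t\neq0$. As $v_0$ is the midpoint of $v_t$ and
$v_{-t}$, the function $\|\cdot\|_{f,p}$ is not convex, and (i) fails.
\end{proof}

\section{Cross-section bodies and applications}\label{s:cross}

We now return to convex bodies. The following definition is taken from
\cite{GG}; we need it only for positive exponents.

\begin{defn}\label{d:cross}
Let $K\subset\R^n$ be a convex body and $0<p<\infty$. The $p$-cross-section
body $C_pK$ is the star-shaped set whose Minkowski functional is given, for
$v\neq o$, by
\[
\|v\|_{C_pK}=|v|\left(\frac1{\vol_n(K)}\int_K
\vol_{n-1}\bigl(K\cap(y+v^\perp)\bigr)^p\dd y\right)^{-\frac1p}.
\]
For $p=\infty$, we set
$\|v\|_{C_\infty K}=|v|/\max_{y\in K}\vol_{n-1}(K\cap(y+v^\perp))$.
\end{defn}

What matters in Theorem~\ref{t:main} is that the sections are
two-dimensional, so we consider planar sections in any dimension $n\ge3$.
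For linearly independent $a,b\in\R^n$ spanning a plane $E$, and for
$0<p<\infty$, define
\[
A_{K,p}(a\wedge b)=|a\wedge b|\left(\frac1{\vol_n(K)}\int_K
\vol_2\bigl(K\cap(y+E)\bigr)^p\dd y\right)^{-\frac1p}.
\]
Here $|a\wedge b|$ is the area of the parallelogram spanned by $a$ and $b$.
We also put $A_{K,p}(0)=0$.

\begin{prop}\label{p:reduction}
Let $K\subset\R^n$ be a convex body, $n\ge3$, and let $\theta$ be a unit
vector. On $\theta^\perp$, which we identify with $\R^{n-1}$, define
\[
f(x)=\frac{\vol_1\bigl((\operatorname{int}K)\cap(x+\R\theta)\bigr)}
{\vol_n(K)}.
\]
Then $f$ is a concave member of $\F_{n-1}$ and, for $0<p<\infty$,
\[
A_{K,p}(\theta\wedge w)=\frac{\|w\|_{f,p}}{\vol_n(K)},
\qquad w\in\theta^\perp.
\]
\end{prop}

\begin{proof}
Let $P$ be the orthogonal projection onto $\theta^\perp$. Then $f$ is the
density of the image under $P$ of the uniform probability measure on $K$,
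and $\Omega_f=P(\operatorname{int}K)$ is bounded, open and convex. Over
$\Omega_f$, the body $K$ is the region between the graph of a convex
function and the graph of a concave function. Hence $f$ is bounded, and it
is concave on $\Omega_f$.

Let $w\in\theta^\perp\setminus\{o\}$ and
$E=\operatorname{span}\{\theta,w\}$. For $y\in\operatorname{int}K$, Fubini's
theorem in the plane $y+E$ gives
\[
\vol_2\bigl(K\cap(y+E)\bigr)=\vol_n(K)\,|w|\,\Xr f(Py,w).
\]
We take the $p$th mean over $y\in K$ and use $|\theta\wedge w|=|w|$ to
obtain the stated identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The function $\|\cdot\|_{C_pK}$ is even, $1$-homogeneous, finite, and
positive away from the origin. It remains to check the triangle inequality.

Suppose first that $1\le p<\infty$. Given $v_1,v_2\in\R^3$, choose a unit
vector $\theta$ orthogonal to both, and let $f$ be as in
Proposition~\ref{p:reduction}. If $v\in\theta^\perp\setminus\{o\}$, then the
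vector product $\theta\times v$ lies in $\theta^\perp$, has length $|v|$,
and spans $v^\perp$ together with $\theta$. Thus
\[
\|v\|_{C_pK}=A_{K,p}\bigl(\theta\wedge(\theta\times v)\bigr)
=\frac{\|\theta\times v\|_{f,p}}{\vol_3(K)},\qquad v\in\theta^\perp.
\]
By Theorem~\ref{t:concave}, the right-hand side is a norm on $\theta^\perp$.
Therefore,
\[
\|v_1+v_2\|_{C_pK}\le\|v_1\|_{C_pK}+\|v_2\|_{C_pK}.
\]

The parallel section function of $K$ in a given direction is continuous on
its support, so its maximum is its essential supremum. Hence
$\|v\|_{C_pK}\to\|v\|_{C_\infty K}$ as $p\to\infty$, and the inequality
persists for $p=\infty$.
\end{proof}

We close with three further settings in which the results of
Section~\ref{s:convexity} apply.

\medskip
\noindent{\bf The Grassmannian Setting.}
In any dimension, $A_{K,p}$ satisfies the triangle inequality for planes
that share a line.

\begin{cor}
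Let $K\subset\R^n$ be a convex body, $n\ge3$, and let $1\le p<\infty$. Then,
for all $a,b,c\in\R^n$,
\[
A_{K,p}\bigl(a\wedge(b+c)\bigr)\le A_{K,p}(a\wedge b)+A_{K,p}(a\wedge c).
\]
\end{cor}

\begin{proof}
We may assume that $a$ is a unit vector. The three bivectors are unchanged
when $b$ and $c$ are replaced by their projections onto $a^\perp$. Now apply
Proposition~\ref{p:reduction} and Theorem~\ref{t:concave}.
\end{proof}

\medskip
\noindent{\bf The Entropic Setting.}
If a real random variable $X$ has density $g$, its R\'enyi entropy of order
$q\in(1,\infty)$ is
\[
h_q(X)=\frac1{1-q}\log\int_\R g^q .
\]
When $g$ is bounded and has bounded support, the limits as $q\to1$ and
$q\to\infty$ are the Shannon entropy $h_1(X)=-\int g\log g$ and
$h_\infty(X)=-\log\|g\|_\infty$. In the next statement, $(X,Y)$ need not be
symmetric, and its coordinates need not be independent.

\begin{cor}
Let $(X,Y)$ have density $f\in\F_2$. The inequality
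\begin{equation}\label{eq:repi}
e^{h_q(X+Y)}\le e^{h_q(X)}+e^{h_q(Y)}
\end{equation}
holds in each of the following cases:
\begin{enumerate}
\item[(i)] $f$ is concave and $2\le q\le\infty$;
\item[(ii)] $f^{1/N}$ is affine on $\Omega_f$ for an integer $N\ge2$, and
$1\le q\le\frac{2N+4}{N-1}$;
\item[(iii)] $f=e^{-Q}$ on $\Omega_f$, where $Q$ is a convex polynomial of
degree at most two, and $1\le q\le2$.
\end{enumerate}
\end{cor}

\begin{proof}
By passing to limits, we may assume that $1<q<\infty$. In view of
\eqref{eq:marginal}, it suffices to know that $\|\cdot\|_{f,p}$ is a norm
for $p=q-1$. In cases (i) and (ii), this is given by
Theorems~\ref{t:concave} and \ref{t:affine}. In case (iii), we have
$0<p\le1$ and, on $\Omega_f\times\Omega_f$,
\[
-\log\Psi_{f,p}(x,y)=p\bigl(Q(x)+Q(y)\bigr)
+(1-p)\log\int_0^1e^{R_t(x,y)}\dd t,
\]
where $R_t(x,y)=Q(x)+Q(y)-Q((1-t)x+ty)$. Let $Q_2\ge0$ be the quadratic part
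of $Q$. Since
\[
Q_2((1-t)x+ty)\le(1-t)Q_2(x)+tQ_2(y)\le Q_2(x)+Q_2(y),
\]
the quadratic part of the polynomial $R_t$ is nonnegative. Thus each $R_t$
is convex, and so is $\log\int_0^1e^{R_t}\dd t$ by H\"older's inequality.
Proposition~\ref{p:criterion} completes the proof.
\end{proof}

Case (iii) covers every Gaussian or exponential law conditioned on a bounded
planar convex set. In cases (i) and (iii), the right-hand side of
\eqref{eq:repi} cannot be multiplied by a constant smaller than one. To see
this, let $(X,Y)$ be uniform on the triangle with vertices $(0,0)$, $(1,0)$
and $(0,-1)$. Then $X$, $Y$ and $X+Y$ have triangular densities on intervals
of lengths $1$, $1$ and $2$. For a triangular density, $e^{h_q}$ is the
length of the support times a constant depending only on $q$, so equality
holds.

\medskip
\noindent{\bf The Higher-Dimensional Setting.}
By the examples of Brehm \cite{Br} and of Gardner and Giannopoulos
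\cite{GG}, Theorem~\ref{t:main} does not extend to hyperplane sections in
higher dimensions. The computation in Theorem~\ref{t:affine} gives their
conclusion with an explicit range of exponents.

\begin{cor}
Let $n\ge4$ and $\Delta=\operatorname{conv}\{o,e_1,\dots,e_n\}$. If
$\frac{n+3}{n-3}<p<\infty$, then $C_p\Delta$ is not convex.
\end{cor}

\begin{proof}
Let $Z$ be uniform on $\Delta$. The density $f$ of $(Z_1,Z_2)$ is the one in
\eqref{eq:example} with $N=n-2$, and $\frac{N+5}{N-1}=\frac{n+3}{n-3}$. For
a unit vector $v$, the density of $\langle Z,v\rangle$ is the parallel
section function of $\Delta$ divided by $\vol_n(\Delta)$. Hence, by
\eqref{eq:marginal},
\[
\|v\|_{C_p\Delta}=\frac{\|Jv\|_{f,p}}{\vol_n(\Delta)},
\qquad v\in\operatorname{span}\{e_1,e_2\},
\]
and the claim follows from \eqref{eq:violation}.
\end{proof}

According to Theorem~\ref{t:affine}, a planar marginal which is the
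$(n-2)$th power of an affine function cannot produce a counterexample with a
smaller positive exponent, whatever the shape of its support. This leads to
the following question, which we leave open.

\begin{ques}\label{q:higher}
Let $K\subset\R^n$ be a convex body, $n\ge4$. Is $C_pK$ convex whenever
$1<p\le\frac{n+3}{n-3}$?
\end{ques}

\end{document}
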